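\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand\C{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cB{{\mathcal B}}
\newcommand\cT{{\mathcal T}}
\newcommand\Mb{\overline{\mathcal M}}
\newcommand\ov{\overline}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{Rational curves on linear sections of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14J45, 14M15}

\begin{abstract}
We study the rational curves on a general Fano linear section $X$ of codimension $r$ of the Grassmannian $\G(k,n)$, where $k\geq 2$. For $n-k\geq\max(k+3,7)$, we prove that the genus zero Kontsevich spaces of $X$ are irreducible of the expected dimension in every degree if and only if $n\geq k(r-k+1)$. Equivalently, the only obstruction is a linear space of dimension $n-r$ in $X$. We also give a form of bend-and-break for Grassmannians whose bounds do not involve the dimension of $X$.
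\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $G=\G(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\C^n$, where $2\leq k\leq n-k$, and let $X$ be the intersection of $G$ with $r$ general hyperplanes in the Pl\"ucker embedding. For $r<n$ this is a Fano manifold, with anticanonical bundle $\cO(n-r)$. The rational curves of degree $d$ on $X$ are compactified by the Kontsevich space $\Mb_{0,0}(X,d)$, whose expected dimension is $\dim X+d(n-r)-3$. Our aim is to decide when these spaces are irreducible and of the expected dimension for all $d$. Assuming that $n-k\geq\max(k+3,7)$, we prove in Theorem \ref{main} that this happens exactly when
\begin{equation}\label{bound}
n\geq k(r-k+1).
\end{equation}
The same criterion holds on every Grassmannian if $r\leq n-k-2$, and \eqref{bound} is always necessary. On each Grassmannian with $n-k<\max(k+3,7)$, this leaves at most three values of $r$ which we do not decide.

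The spaces of rational curves on $G$ itself are irreducible by work of Str{\o}mme \cite{St}, which was extended to all homogeneous spaces in \cite{Th, KP}. For a general hypersurface of degree $e$ in $\bP^N$, Harris, Roth, and Starr \cite{HRS} proved irreducibility and the expected dimension when $2e\leq N$. Their range was enlarged by Beheshti and Kumar \cite{BK}, and then to $e\leq N-2$ by Riedl and Yang \cite{RY}. For an arbitrary Fano manifold the question is part of Geometric Manin's Conjecture. Lehmann and Tanimoto \cite{LT} showed that the families of excess dimension sweep out a proper subset, which has to be identified in each case.

Less is known for subvarieties of Grassmannians. Hypersurfaces of low degree were studied by Findley \cite{Fi}, and sections of $\G(2,5)$ and $\G(2,6)$ occur among the Fano manifolds of small coindex treated in \cite{Ok, JO}. For arbitrary $k$ and $n$, Fu \cite{Fu} recently described the smooth conics on $X$. He proved that they form an irreducible family when $r\leq 3$, and asked for which larger $r$ this remains true. Corollary \ref{conics} shows that it does whenever $r\leq n-k-2$.

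In contrast with hypersurfaces in projective space, the expected behavior stops long before the end of the Fano range, at about $r=k+n/k$. The cause is that $X$ then contains a linear space of dimension $n-r$, which carries too many curves of large degree. The main content of the theorem is that nothing else can go wrong.

We follow \cite{HRS} in proving, by induction on $d$, that the curves through \emph{every} point of $X$ form a family of the expected dimension. The difficulty is that $\dim X$ is about $k$ times the index of $X$, so Mori's bend-and-break applies only from degree about $k$ onward. We replace it by Proposition \ref{bb}, which applies from degree two. Its proof separates two cases according to the \emph{kernel} of a rational curve in $G$, a notion introduced by Buch \cite{Bu}. Either a complete family contains a curve with the largest possible kernel, and is then controlled by the lines on $X$, or it is bounded by a Chern class computation. The induction starts from an estimate for the codimension of a locus of degenerate trilinear forms. Irreducibility comes from a connectedness argument on Laumon's space of based quasi-maps, using the contraction familiar from the theory of these spaces (see \cite{FM}).

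The paper is organized as follows. Section \ref{S:sections} finds the large linear spaces on $X$ and states the main results. The dimension of the spaces of curves is computed in Section \ref{S:dim}, and their irreducibility is proved in Section \ref{S:irr}. Section \ref{S:lines} contains the proof of our result on lines, and is independent of the two sections before it. An appendix deals with the conics in one boundary case on $\G(2,n)$.

\section{Linear sections of $\G(k,n)$}\label{S:sections}

\subsection{Linear subspaces}

Fix a vector space $V\cong\C^n$ and integers $k$ and $r$. Set $m=n-k$ and $\iota=n-r$, and assume throughout that $2\leq k\leq m$ and $1\leq r<n$. The inequality \eqref{bound} then reads
\begin{equation}\label{bound2}
k(r-k)\leq m.
\end{equation}
Let $G=\G(k,V)$, and let $U$ be a vector space of dimension $r$. A linear map $\omega:U\to\bigwedge^kV^*=\HH^0(G,\cO(1))$, written $u\mapsto\omega_u$, has a zero scheme $X=X_\omega\subset G$. We call $X$ a \emph{smooth linear section} if it is smooth of dimension $km-r$, as it is for general $\omega$. In this case $X$ is connected and $-K_X=\cO(\iota)$.

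Let $A\subset V$ be a subspace with basis $a_1,\ldots,a_{k-1}$, and consider the map
\[
\omega_A:U\to(V/A)^*,\qquad u\mapsto\omega_u(a_1,\ldots,a_{k-1},\,\cdot\,).
\]
We denote the dimension of its kernel by $s(A)$. The points of $G$ which contain $A$ form a linear space $\bP(V/A)$. This meets $X$ in a linear space of dimension $\iota-k+s(A)$.

\begin{prop}\label{linear}
{\rm (a)} If \eqref{bound2} holds and $\omega$ is general, then $s(A)\leq k-1$ for all $A$.

\noindent{\rm (b)} If \eqref{bound2} fails, then every $X_\omega$ contains a linear space of dimension $\iota$.
\end{prop}

\begin{proof}
We may assume that $r\geq k$. Set $b=\iota+1$. For fixed $A$ the linear map $\omega\mapsto\omega_A$ is surjective, so the condition $s(A)\geq k$ has codimension $kb$. Part (a) follows from
\begin{equation}\label{count}
\dim\G(k-1,V)-kb=k(r-k)-m-1=(k-1)(r-k)-b.
\end{equation}

Suppose that this number is nonnegative. The maps $\omega$ with $s(A)\geq k$ for some $A$ form a Zariski closed set. By the implicit function theorem, it is enough to find one pair $(\omega,A)$ with $s(A)=k$ such that $A'\mapsto\omega_{A'}$ is transverse at $A$ to the locus of maps of rank $r-k$.

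Write $V=A\oplus V'$, and choose a subspace $K\subset V'$ of dimension $b$ and a basis $u_1,\ldots,u_r$ of $U$. For $i>k$, choose the forms $\omega_{u_i}$ so that the $\omega_A(u_i)$ are a basis of the annihilator of $K$. For $i\leq k$ set
\[
\omega_{u_i}=\sum_{j=1}^{k-1}\pm\, a_1^*\wedge\cdots\wedge\widehat{a_j^*}\wedge\cdots\wedge a_{k-1}^*\wedge\theta_{ij},\qquad \theta_{ij}\in\textstyle\bigwedge^2V'^*.
\]
Then $s(A)=k$. With suitable signs, transversality means that the map
\[
(V')^{k-1}\to(K^*)^k,\qquad (x_j)\mapsto\Big(\sum_j\theta_{ij}(x_j,\,\cdot\,)|_K\Big)_{1\leq i\leq k}
\]
is surjective. Write its matrix with rows indexed by a basis of the source. The rows coming from $K^{k-1}$ form a $(k-1)\times k$ array of arbitrary skew-symmetric $b\times b$ blocks. The other $(k-1)(r-k)$ rows are arbitrary, and there are at least $b$ of them by \eqref{count}. It therefore suffices to make the rows of the array independent.

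If $b$ is even, we place invertible blocks on the diagonal. If $b=3$, let $E_i$ be the matrix of the cross product with the $i$th basis vector of $\C^3$. The matrices
\[
\begin{pmatrix}E_1&E_2\\E_2&E_3\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}E_1&E_2\end{pmatrix}
\]
have ranks $6$ and $3$. We place copies of the first along the diagonal, followed by one copy of the second when $k-1$ is odd. For odd $b>3$ we take the direct sum of the arrays for $3$ and $b-3$.
\end{proof}

\subsection{Lines}

Let $p\in X$ be the point given by a subspace $W\subset V$. A line of $G$ through $p$ is determined by a hyperplane $A\subset W$ and a point of $\bP(V/W)$. The lines which lie in $X$ form a subscheme
\[
\Sigma_p\subset\bP(W^*)\times\bP(V/W)
\]
cut out by $r$ bilinear equations. Its expected dimension is $\iota-2$.

\begin{thm}[Lines through a point]\label{lines}
Suppose that \eqref{bound2} holds, that $r\leq m-2$, and that $\omega$ is general. Then $\dim\Sigma_p=\iota-2$ for every $p\in X$.
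\end{thm}

The proof is postponed to Section \ref{S:lines}.

\subsection{Rational curves}

We write $\Mor_d(X)$ for the scheme of morphisms $\bP^1\to X$ of degree $d$, and $\Mb_{0,N}(X,d)$ for the stack of $N$-pointed stable maps of genus zero and degree $d$. The stack $\Mb_{0,N}(G,d)$ is smooth of dimension $km+dn+N-3$, and the maps with reducible domain form a divisor in it, the \emph{boundary} \cite{FP}. The substack $\Mb_{0,N}(X,d)$ is the zero locus of a section of a vector bundle of rank $r(d+1)$.

\begin{thm}[Rational curves of all degrees]\label{main}
Let $X\subset G$ be a general linear section of codimension $r<n$. Suppose that $m\geq\max(k+3,7)$ or that $r\leq m-2$. Then the following are equivalent.

\smallskip\noindent{\rm (a)} We have $n\geq k(r-k+1)$.

\smallskip\noindent{\rm (b)} The variety $X$ contains no linear space of dimension $\iota$.

\smallskip\noindent{\rm (c)} For all $d\geq1$, every component of $\Mor_d(X)$ has dimension $\dim X+d\iota$.

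\smallskip\noindent{\rm (d)} For all $d\geq 1$ and $N\geq0$, the stack $\Mb_{0,N}(X,d)$ is an irreducible and reduced local complete intersection of dimension $\dim X+d\iota+N-3$, and the evaluation map $\Mb_{0,1}(X,d)\to X$ is flat.
\end{thm}

Here a single Zariski open set of maps $\omega$ serves for all degrees $d$. The theorem is proved in Section \ref{S:proof}.

\begin{example}
On $\G(3,12)$ the conditions of the theorem hold for $r\leq6$. For $r=7$, the variety $X$ has dimension $20$, we have $\iota=5$, and $X$ contains a $\bP^5$. The maps of degree $d$ to this $\bP^5$ depend on $6d+5$ parameters, which exceeds the expected number $5d+20$ once $d\geq16$.
\end{example}

\section{The curves through a point}\label{S:dim}

\subsection{Complete families}

Let $X$ be a smooth linear section and let $p\in X$ correspond to $W\subset V$. We denote the fiber of $\Mb_{0,1}(X,d)\to X$ over $p$ by $\Mb_d(p)$, so that $\Mb_1(p)=\Sigma_p$. A \emph{complete family} of degree $d$ through $p$ is an irreducible closed substack of $\Mb_d(p)$ which does not meet the boundary.

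As in \cite{Bu}, the \emph{kernel} of a map $f:\bP^1\to G$ is the largest subspace of $V$ contained in $f(z)$ for all $z$. It equals $\HH^0(\bP^1,S)$, where $S$ is the pullback of the tautological subbundle. If $f$ has degree $d\geq 1$, then its kernel has dimension at most $k-1$, with equality exactly when $S\cong\cO(-d)\oplus\cO^{k-1}$.

\begin{prop}\label{bb}
Let $B$ be a complete family of degree $d\geq2$ through $p$.

\noindent{\rm (a)} If some member of $B$ has a kernel of dimension $k-1$, then
\[ \dim B\leq\dim\Sigma_p+(k-1)(d-1). \]
{\rm (b)} Otherwise we have $\dim B\leq n-3+(k-1)(d-2)$.
\end{prop}

After passing to a finite cover \cite[Prop.~2.6]{Vi}, we may assume that $B$ is a projective variety which is finite over $\Mb_d(p)$. It carries a $\bP^1$-bundle $\pi:C\to B$, a section $D\subset C$, and a morphism $f:C\to X$ with $f(D)=p$. Let $\psi$ be the conormal bundle of $D$, viewed on $B$, and set $L=\cO(D)\otimes\pi^*\psi$. A line bundle on $C$ is determined by its degree on the fibers and its restriction to $D$. Hence $f^*\cO(1)\cong L^d$, and $L$ is nef. We use the same letters after any base change $F\to B$, and write $C_F$ for the total space. The next lemma is a form of Mori's bend-and-break (compare \cite[II.5]{Ko}).

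\begin{lemma}\label{rigid}
If $F$ is a variety finite over $B$, then $f:C_F\to X$ is generically finite onto its image. In particular $L^{\dim F+1}>0$ on $C_F$.
\end{lemma}

\begin{proof}
It suffices to show that $f$ contracts no curve of $C$ which is not contained in $D$. Such a curve would not be a fiber of $\pi$. By base change to its normalization, we would get a ruled surface with a second contracted section $D'\neq D$. On this surface
\[
0=L\cdot D'=D\cdot D'+\deg\psi\qquad\text{and}\qquad\deg\psi=L^2\geq0.
\]
Thus $D$ and $D'$ are disjoint, and $\psi^d\cong L^d|_{D'}$ is trivial. After an \'etale base change $\psi$ is trivial. The surface is then the product of the base with $\bP^1$, the section $D$ is constant, and $L$ is pulled back from $\bP^1$. It follows that $f$ factors through $\bP^1$, contrary to the finiteness of $B$ over $\Mb_d(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bb}]
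Let $S\subset V\otimes\cO_C$ be the pullback of the tautological subbundle, and let $S_t$ be its restriction to the fiber over $t\in B$. Each $S_t^*$ is globally generated of degree $d$, so $\pi_*(S^*\otimes L^{-1})$ is a vector bundle of rank $d$. Let $P\to B$ be its bundle of lines. A point of $P$ is a pair $(t,[\varphi])$ with $0\neq\varphi\in\HH^0(S_t^*(-1))$.

Let $a$ be the largest integer such that $\HH^0(S_t^*(-a))\neq0$ for some $t\in B$. We have $a=d$ in case (a), and $1\leq a\leq d-1$ in case (b). The locus in $P$ where $\varphi$ vanishes to order at least $a-1$ at the marked point is nonempty, and is locally defined by $k(a-1)$ equations. Any component $Z$ of this locus therefore satisfies
\begin{equation}\label{dimZ}
\dim Z\geq\dim B+d-1-k(a-1).
\end{equation}
Along $Z$ we regard $\varphi$ as a section of $S_t^*(-a)$. It vanishes nowhere, by the maximality of $a$.

Suppose that $a=d$. Then $Z\to B$ is injective, and the kernel of each curve parametrized by $Z$ is a hyperplane $A\subset W$. Such a curve lies in $X\cap\bP(V/A)$, which is a linear space through $p$. Thus $f(C_Z)$ is contained in the union of the lines of $X$ through $p$. Lemma \ref{rigid} gives $\dim Z\leq\dim\Sigma_p$, and (a) follows from \eqref{dimZ}.

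Now suppose that $a\leq d-1$. The value of $\varphi$ at the marked point defines a morphism $Z\to\bP(W^*)$. Let $F$ be a component of a nonempty fiber. By \eqref{dimZ} we have
\begin{equation}\label{dimF}
\dim F\geq\dim B+d-ka.
\end{equation}
The map $F\to B$ is injective, since $\HH^0(S_t^*(-a-1))=0$ for all $t$. On $C_F$, the sections $\varphi$ define a surjection from $S$ onto a line bundle which has degree $-a$ on the fibers and is trivial on $D$. We obtain a subbundle $S'\subset S$ with $S/S'\cong L^{-a}$.

The bundle $E=(V\otimes\cO)/S'$ is globally generated of rank $m+1$, and $E\otimes L^a$ has a nowhere vanishing section. If $\dim F\geq m$, it follows that
\[
0=\int_{C_F}c_{m+1}(E\otimes L^a)\,L^{\dim F-m}=\sum_{i=0}^{m+1}a^{m+1-i}\int_{C_F}c_i(E)\,L^{\dim F+1-i}.
\]
The classes $c_i(E)$ are represented by effective cycles and $L$ is nef, so every term is nonnegative. The term with $i=0$ is positive by Lemma \ref{rigid}. This contradiction shows that $\dim F\leq m-1$. Now \eqref{dimF} gives $\dim B\leq m-1+k(d-1)-d$, which is (b).
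\end{proof}

\subsection{Induction on the degree}

\begin{thm}[Dimension of the fibers]\label{flat}
Let $X$ be a smooth linear section such that $\dim\Sigma_p=\iota-2$ for every $p\in X$. Suppose that either

\noindent{\rm (i)} $2\iota\geq n-1$, or

\noindent{\rm (ii)} $k=2$, $2\iota=n-2\geq8$, and $X$ is general.

\noindent Then for all $d\geq1$ and $p\in X$, we have $\dim\Mb_d(p)\leq d\iota-2$, and the boundary of $\Mb_d(p)$ has dimension at most $d\iota-3$.
\end{thm}

\begin{proof}
We use induction on $d$, for all points $p$ at once. The case $d=1$ is the hypothesis. A map in the boundary has an end component which does not carry the marked point. By stability, this component has degree $j$ with $1\leq j\leq d-1$. The rest of the curve is a two-pointed stable map of degree $d-j$, which varies in dimension at most $(d-j)\iota-1$. Once it is fixed, the end component varies in dimension at most $j\iota-2$. This proves the assertion about the boundary.

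Suppose that $B$ is a component of $\Mb_d(p)$ with $\dim B\geq d\iota-1$. The boundary of $\Mb_{0,1}(G,d)$ is a Cartier divisor, so it cannot meet $B$. Thus $B$ is a complete family. Since $\iota\geq k$ in both cases, we have
\[
\iota-2+(k-1)(d-1)\leq d\iota-2.
\]
In case (i), and in case (ii) when $d\geq3$, we also have
\[
n-3+(k-1)(d-2)\leq d\iota-2.
\]
These inequalities contradict Proposition \ref{bb}. Case (ii) with $d=2$ is excluded by Proposition \ref{app}.
\end{proof}

\section{Irreducibility}\label{S:irr}

\subsection{Based maps}

Recall that a map $f:\bP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Free maps are unobstructed, and their deformations pass through a general point of $X$. Every rational curve through a very general point is free \cite[II.3]{Ko}. Let $\Mor_d(X,p)\subset\Mor_d(X)$ be the subscheme of maps with $f(\infty)=p$.

\begin{prop}\label{irred}
Let $X$ be a smooth linear section with $r\leq m-2$, and let $p\in X$ be very general. Then $\Mor_d(X,p)$ is nonempty and irreducible of dimension $d\iota$, for every $d\geq 1$. Consequently, the free maps form an irreducible open subset of $\Mor_d(X)$.
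\end{prop}

\begin{proof}
The subsheaves $S\subset V\otimes\cO_{\bP^1}$ of rank $k$ and degree $-d$ are parametrized by a smooth projective Quot scheme of dimension $km+dn$ \cite{St}. The open set where $S$ is a subbundle near $\infty$ maps equivariantly to $G$. Its fiber $Q$ over $p$ is therefore smooth of dimension $dn$. For $S\in Q$, each form $\omega_u$ restricts to a section of $\det S^*\cong\cO(d)$ which vanishes at $\infty$. These restrictions define a section of a vector bundle of rank $dr$ on $Q$. Its zero scheme $Z$ contains $\Mor_d(X,p)$ as the open subscheme where $S$ is a subbundle.

Let $Z_j\subset Z$ be the locus where $S$ has colength $j$ in its saturation. This saturation is a point of $\Mor_{d-j}(X,p)$, which is empty or smooth of dimension $(d-j)\iota$ by the choice of $p$. The subsheaves of colength $j$ in a vector bundle of rank $k$ on $\bP^1$ form an irreducible variety of dimension $jk$. Since $\iota-k=m-r\geq2$, we get
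\[
\dim Z_j\leq d\iota-j(\iota-k)\leq d\iota-2j.
\]
Every component of $Z$ has dimension at least $dn-dr=d\iota$. Hence $Z$ is a local complete intersection, the smooth open set $Z_0$ is dense in $Z$, and its complement has codimension at least two. By Serre's criterion, $Z$ is normal.

It remains to see that $Z$ is nonempty and connected. Let $W$ be the subspace given by $p$. The stratum $Z_d$ consists of all subsheaves of colength $d$ in $W\otimes\cO$ with quotient supported away from $\infty$, so it is nonempty and irreducible. Let $w$ be a coordinate on $\bP^1$ centered at $\infty$. Given $S\in Z$, let $S_t\in Z$ be its pullback under $w\mapsto tw$, for $t\in\C^*$. As $t\to0$, the limit of $S_t$ in the Quot scheme agrees with $W\otimes\cO$ on the affine $w$-line, and so lies in $Z_d$. Thus $Z$ is connected, and therefore irreducible.

Finally, the locus of free maps is smooth, and each of its components meets $\Mor_d(X,p)$ when $p$ is very general. So it has only one component.
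\end{proof}

\begin{cor}\label{conics}
If $r\leq m-2$ and $X$ is general, then the Hilbert scheme of smooth conics on $X$ is nonempty and irreducible.
\end{cor}

\begin{proof}
The double covers of lines form a subset of dimension $\iota+2<2\iota$ in $\Mor_2(X,p)$, so $X$ contains free smooth conics. These form an irreducible family by Proposition \ref{irred}. The pairs consisting of a map $\omega$ and a smooth conic in $X_\omega$ form a vector bundle over the irreducible variety of smooth conics in $G$. The open set of pairs where $X_\omega$ is smooth and the conic is free is thus dense, and so it is dense in the fiber over a general $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S:proof}

Since $\Mor_d(X)$ is open in $\Mb_{0,3}(X,d)$, (d) implies (c). The maps of degree $d$ to a linear space of dimension $\iota$ depend on $d(\iota+1)+\iota$ parameters, so (c) implies (b). By Proposition \ref{linear}, (b) implies (a). These three implications do not use the assumptions on $m$.

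Assume (a). We first check that $r\leq m-2$. The number $m-\lfloor m/k\rfloor$ is a nondecreasing function of $m$, and it equals $k+2$ when $m=\max(k+3,7)$. For this and all larger values of $m$, \eqref{bound2} gives $r\leq k+\lfloor m/k\rfloor\leq m-2$. Therefore Theorem \ref{lines} and Proposition \ref{irred} apply to $X$.

Set $g=m-r+1\geq3$. Then \eqref{bound2} is equivalent to
\begin{equation}\label{bound3}
(k-1)(r-k)\leq g+k-1,
\end{equation}
and we have $2\iota-(n-1)=g-(r-k)$. If $k\geq3$, then $r-k\leq g/2+1\leq g$, so we are in case (i) of Theorem \ref{flat}. The same is true for $k=2$ unless $r-k=g+1$, in which event $2\iota=n-2$ and $\iota=g+1\geq4$. This is case (ii).

By Theorem \ref{flat}, the dimension of $\Mb_{0,1}(X,d)$ is at most $\dim X+d\iota-2$. This is also the lower bound given by its equations in $\Mb_{0,1}(G,d)$. Hence the stack is a local complete intersection of pure dimension $\dim X+d\iota-2$, and its boundary is nowhere dense. The evaluation map has a Cohen--Macaulay source, a smooth target, and fibers of the correct dimension, so it is flat. In particular every component dominates $X$, and its general point is a free map with irreducible domain. By Proposition \ref{irred} there is exactly one component. Being generically smooth and Cohen--Macaulay, the stack is reduced.

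The forgetful maps $\Mb_{0,N+1}(X,d)\to\Mb_{0,N}(X,d)$ are flat families of nodal curves with general fiber $\bP^1$. The assertions of (d) for all $N$ therefore follow from the case $N=1$. \qed

\begin{example}
Let $X$ be any smooth hyperplane section of $G$, with $m\geq3$. At each point $p$, the scheme $\Sigma_p$ is defined by one nonzero bilinear form. The argument above then shows that $X$ satisfies (d), with no assumption of generality.
\end{example}

\section{The lines through a point}\label{S:lines}

\subsection{Trilinear forms}

In this section we assume \eqref{bound2}, and that $g=m-r+1\geq3$. Fix a point $p\in G$ with subspace $W$, and set $\ov V=V/W$. Let $\cT$ be the space of trilinear forms on $U\times W^*\times\ov V$. If $p\in X_\omega$, then an identification $W^*\cong\bigwedge^{k-1}W$ gives a form
\[
T(u,\alpha,v)=\omega_u(\alpha\wedge v)
\]
in $\cT$. The map $\omega\mapsto T$ is a linear surjection from $\{\omega\mid p\in X_\omega\}$ onto $\cT$.

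For $T\in\cT$ and $0\neq\alpha\in W^*$, let $U_\alpha\subset U$ and $V_\alpha\subset\ov V$ be the two kernels of the bilinear form $T(\cdot,\alpha,\cdot)$. For $0\neq u\in U$, let $W_u\subset W^*$ and $V_u\subset\ov V$ be the two kernels of $T(u,\cdot,\cdot)$. We have
\begin{equation}\label{kernels}
\dim V_\alpha=m-r+\dim U_\alpha\qquad\text{and}\qquad\dim V_u=m-k+\dim W_u.
\end{equation}
Define
\[
\Gamma_T=\{(u,\alpha)\in\bP(U)\times\bP(W^*)\mid T(u,\alpha,\cdot)=0\}.
\]
Let $\cB\subset\cT$ be the locally closed set of forms such that $\dim\Gamma_T\geq k-1$ and $\dim U_\alpha\leq k-1$ for all $\alpha\neq0$.

\begin{prop}\label{codim}
The codimension of $\cB$ in $\cT$ is at least $km-r+1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{lines}]
The pairs $(\omega,p)$ with $p\in X_\omega$ form a variety whose dimension exceeds that of the space of maps $\omega$ by $km-r$. By Proposition \ref{codim}, a general $\omega$ has $T\notin\cB$ at every point of $X_\omega$. Since $\dim U_\alpha=s(\ker\alpha)$, Proposition \ref{linear}(a) now shows that $\dim\Gamma_T\leq k-2$ at every point.

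The fibers of $\Sigma_p$ and $\Gamma_T$ over $\alpha\in\bP(W^*)$ are $\bP(V_\alpha)$ and $\bP(U_\alpha)$. By \eqref{kernels}, the part of $\Sigma_p$ where $U_\alpha\neq0$ has dimension at most $\dim\Gamma_T+m-r\leq\iota-2$. The remaining part has dimension at most $(k-1)+(m-r-1)=\iota-2$. The opposite inequality holds because $\Sigma_p$ is cut out by $r$ ample divisors.
\end{proof}

\subsection{Conormal spaces}

We will prove Proposition \ref{codim} by exhibiting enough conormal vectors to $\cB$. Set $\kappa=k-1$.

\begin{lemma}\label{span}
Let $\Gamma\subset\bP(U)\times\bP(W^*)$ be an irreducible variety of dimension $\kappa$ whose two projections have dimensions $\rho=\kappa-y$ and $\tau=\kappa-x$, respectively. Then the tensors $u\otimes\alpha$ with $(u,\alpha)\in\Gamma$ span a space of dimension at least $k+\Delta$, where
\[
\Delta=\rho y+\binom{\rho+1}{2}-\binom{x+1}{2}=\binom{\kappa+1}{2}-\binom{x+1}{2}-\binom{y+1}{2}.
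\]
\end{lemma}

\begin{proof}
Fix a general point $(u,\alpha)\in\Gamma$. Choose general linear forms $\lambda_1,\ldots,\lambda_\tau$ on $W^*$ which vanish at $\alpha$, and a form $\lambda_{\tau+1}$ which does not. For $0\leq j\leq\tau$, let $\Gamma_j$ be the germ of $\Gamma$ at $(u,\alpha)$ cut out by $\lambda_1,\ldots,\lambda_j$. It is smooth of dimension $\kappa-j$.

The kernel of the differential of $\Gamma\to\bP(U)$ has dimension $y$ and embeds in the tangent space of $\bP(W^*)$. The differential of $\Gamma_j\to\bP(U)$ therefore has rank $\min(\rho,\kappa-j)$. So there are $\min(\rho,\kappa-j)+1$ linear forms on $U$ which are independent on $\Gamma_j$. Their products with $\lambda_{j+1}$ are independent on $\Gamma_j$, and vanish on $\Gamma_{j+1}$ if $j<\tau$. Taken together, these products give
\[
\sum_{j=0}^{\tau}\big(\min(\rho,\kappa-j)+1\big)
\]
bilinear forms which are independent on $\Gamma$. Since $\rho+\tau\geq\kappa$, this sum equals $k+\Delta$.
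\end{proof}

\begin{lemma}\label{conormal}
Let $\cB_0$ be a component of $\cB$. There are integers $x,y\geq0$ with $x\leq\kappa-1$ and $x+y\leq\kappa$ such that, in the notation of Lemma \ref{span}, we have $\delta:=r-1-\rho\geq0$ and
\[
\operatorname{codim}\cB_0\geq g(k+\Delta)+\max\big\{(\tau+1)x^2,\ (\rho+1)y\delta\big\}.
\]
\end{lemma}

\begin{proof}
Consider the triples $(T,u,\alpha)$ with $T\in\cB_0$ and $(u,\alpha)\in\Gamma_T$. By cutting with general hyperplanes, we find an irreducible variety $J$ of such triples which dominates $\cB_0$ with relative dimension exactly $\kappa$. Let $J_1$ and $J_2$ be its images in $\cB_0\times\bP(U)$ and $\cB_0\times\bP(W^*)$, and let $\rho=\kappa-y$ and $\tau=\kappa-x$ be their relative dimensions over $\cB_0$.

Fix a general $T\in\cB_0$ and a component $\Gamma$ of the fiber of $J$ over $T$. The projections of $\Gamma$ have dimensions $\rho$ and $\tau$, so $x+y\leq\kappa$ and $\delta\geq0$. Let $(u,\alpha)$ be a general point of $\Gamma$. By generic smoothness, $J$, $J_1$, and $J_2$ are smooth over $\cB_0$ at the corresponding points. The numbers $s=\dim U_\alpha$ and $s'=\dim W_u$ are locally constant there, on $J_2$ and $J_1$ respectively. The fibers of $\Gamma$ over $\alpha$ and $u$ lie in $\bP(U_\alpha)$ and $\bP(W_u)$, whence
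\[
s\geq x+1\qquad\text{and}\qquad s'\geq y+1.
\]
In particular $x\leq\kappa-1$, by the definition of $\cB$.

Let $N\subset U\otimes W^*\otimes\ov V$ be the conormal space to $\cB_0$ at $T$. Every tangent vector $T'$ to $\cB_0$ lifts to a tangent vector $(T',u',\alpha')$ to $J$, and then
\[
T'(u,\alpha,\cdot)+T(u',\alpha,\cdot)+T(u,\alpha',\cdot)=0.
\]
The map $(u',\alpha')\mapsto T(u',\alpha,\cdot)+T(u,\alpha',\cdot)$ is defined on a space of dimension $r-1+\kappa$, and it vanishes on the tangent space to $\Gamma$. Its rank is thus at most $r-1$. The annihilator $V_{u,\alpha}\subset\ov V$ of its image has dimension at least $g$, and $u\otimes\alpha\otimes V_{u,\alpha}\subset N$. Choose a general projection $\ov V\to\C^g$, and let
\[
q:N\to U\otimes W^*\otimes\C^g
\]
be the induced map. Its image contains $u\otimes\alpha\otimes\C^g$ for general $(u,\alpha)\in\Gamma$. By Lemma \ref{span}, the rank of $q$ is at least $g(k+\Delta)$.

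We next bound the kernel of $q$. The derivative of a family of bilinear forms of constant rank vanishes on the product of the two kernels. Hence, for every tangent vector $(T',\alpha')$ to $J_2$, the form $T'(\cdot,\alpha,\cdot)+T(\cdot,\alpha',\cdot)$ vanishes on $U_\alpha\otimes V_\alpha$. Taking $T'=0$, we see that the map $\alpha'\mapsto T(\cdot,\alpha',\cdot)|_{U_\alpha\otimes V_\alpha}$ has rank at most $x$. If $N_\alpha\subset U_\alpha\otimes V_\alpha$ is the annihilator of its image, then $\alpha\otimes N_\alpha\subset N$. The map $q$ sends this space into $U_\alpha\otimes\alpha\otimes\C^g$. By \eqref{kernels}, its kernel on $\alpha\otimes N_\alpha$ has dimension at least
\[
s(g-1+s)-x-sg=s(s-1)-x\geq x^2.
\]
We may choose $\tau+1$ general points of $\Gamma$ with linearly independent $\alpha$. It follows that $\dim\ker q\geq(\tau+1)x^2$.

The same argument applied to $J_1$ gives a subspace $N_u\subset W_u\otimes V_u$ of codimension at most $\delta$, with $u\otimes N_u\subset N$. The kernel of $q$ on this space has dimension at least
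\[
s'(m-k+s')-\delta-s'g=s'(s'+r-k-1)-\delta\geq(y+1)\delta-\delta=y\delta,
\]
where we used $\delta=y+r-k$. Choosing $\rho+1$ general points with linearly independent $u$, we get $\dim\ker q\geq(\rho+1)y\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{codim}}

Suppose first that $k=2$. If $T\in\cB$, then $U_\alpha\neq0$ for all $\alpha$. There is thus a nonzero homogeneous polynomial map $u(\alpha)$ with $T(u(\alpha),\alpha,\cdot)=0$. When its degree $\varepsilon$ is minimal, its $\varepsilon+1$ coefficients are linearly independent, by Kronecker's theory of singular pencils \cite[Ch.~XII]{Ga}. Each such map imposes $(\varepsilon+2)m$ independent conditions on $T$, and these maps depend on $(\varepsilon+1)r-1$ parameters up to scale. The codimension is therefore at least $2m-r+1+\varepsilon(m-r)\geq 2m-r+1$.

Now let $k\geq3$. We have $km-r+1=gk+\kappa(r-1)$. By Lemma \ref{conormal}, it is enough to prove that
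\begin{equation}\label{goal}
g\Delta+\max\big\{(\tau+1)x^2,\ (\rho+1)y\delta\big\}\geq\kappa(r-1).
\end{equation}

\emph{Case 1.} Suppose that $3y\geq\kappa$. Since $x\leq\rho$, we have $g\Delta\geq3\rho y\geq\kappa\rho$. Since $y\geq1$, we have $(\rho+1)y\geq\rho+y=\kappa$. The left side of \eqref{goal} is thus at least $\kappa(\rho+\delta)=\kappa(r-1)$.

\emph{Case 2.} Suppose that $3y\leq\kappa-1$. We have $\tau\geq1$ because $x\leq\kappa-1$. We also have $\Delta\geq1$, since either $\rho y\geq1$, or $y=0$ and $x<\rho$. The inequality \eqref{bound3} gives
\begin{equation}\label{last}
\kappa(r-1)\leq g+\kappa(\kappa+1).
\end{equation}
The left side of \eqref{goal} minus the right side is therefore at least
\[
3(\Delta-1)+2x^2-\kappa(\kappa+1)=\frac{\kappa(\kappa+1)}2-\frac{3y(y+1)}2+\frac{x(x-3)}2-3\geq\frac{\kappa^2+\kappa+1}{3}-4.
\]
This is positive for $\kappa\geq3$. If $\kappa=2$, then $y=0$ and $x\in\{0,1\}$, and the left side of \eqref{goal} equals $3g$ or $2g+2$. The right side is even and at most $g+6$ by \eqref{last}. As $g\geq3$, it is at most $2g+2$. \qed

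\appendix
\section{Conics on linear sections of $\G(2,n)$}

In this appendix we take $k=2$ and $n=2\iota+2$, with $\iota\geq4$. Thus $m=2\iota$, $r=\iota+2$, and $\dim X=3\iota-2$. Equality holds in \eqref{bound2}, and Theorem \ref{lines} applies.

\begin{prop}\label{app}
If $X$ is general, then every complete family of degree two through a point of $X$ has dimension at most $2\iota-2$.
\end{prop}

\begin{proof}
Let $X$ be a smooth linear section which satisfies the conclusion of Theorem \ref{lines}. Suppose that $B$ is a complete family of degree two through $p$ with $\dim B\geq2\iota-1$. By Proposition \ref{bb}(a), all members of $B$ have zero kernel, so that $S\cong\cO(-1)^2$ on each of them.

Write $V=W\oplus V'$, where $W$ corresponds to $p$. Each member of $B$ has the form
\[
z\mapsto\{zw+\eta w+\gamma w\mid w\in W\},
\]
with $\eta\in\operatorname{End}(W)$ and $0\neq\gamma\in\Hom(W,V')$. By translating $z$ we make $\eta$ traceless, and then $(\eta,\gamma)$ is unique up to scale. We may thus identify $B$ with a closed subvariety of $\bP(\mathfrak{sl}(W)\oplus\Hom(W,V'))$. Its projection to $\bP(\Hom(W,V'))$ is finite.

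Let $w_1,w_2$ be a basis of $W$, let $\omega_1,\ldots,\omega_r$ be the forms defining $X$, and set $\theta_i=\omega_i|_{V'}$. The curve lies in $X$ exactly when the following linear and quadratic forms vanish:
\begin{align*}
\ell_i&=\omega_i(w_1,\gamma w_2)+\omega_i(\gamma w_1,w_2),\\
q_i&=\theta_i(\gamma w_1,\gamma w_2)+\omega_i(\eta w_1,\gamma w_2)+\omega_i(\gamma w_1,\eta w_2).
\end{align*}
The $\ell_i$ are independent because $X$ is smooth, so they define a linear space $\Lambda$ of dimension $3\iota$.

We claim that $\gamma$ has rank two at the general point of $B$, and that the rational map $B\dashrightarrow\G(2,V')$ given by its image is generically finite. Let $V_0$ be the space of $v\in V'$ with $\omega_i(W,v)=0$ for all $i$. Since $\bP^1\times\bP(V_0)\subset\Sigma_p$, we have $\dim V_0\leq\iota-2$. If $\gamma$ has rank one at a point of $B$, then the corresponding curve spans the plane $\G(2,W+\gamma W)$, since it has zero kernel. This plane then lies in $X$, so $\gamma W\subset V_0$.

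Suppose that the claim is false. If $\gamma$ has generic rank two, then the quadratic form $\det\gamma$ has a zero on the closure of each positive-dimensional fiber. So in any case $\gamma W$ meets $V_0$ at the general point of $B$. Choose a basis $w,w'$ of $W$ with $\gamma w\in V_0$, and write
\[
\gamma=w'^*\otimes\gamma w'+w^*\otimes\gamma w.
\]
The second term is annihilated by the $\ell_i$, so the first lies in the cone over $\Sigma_p$. As $w'$ may be taken locally constant, such maps $\gamma$ depend on at most $(\iota-1)+\dim V_0\leq2\iota-3$ parameters. This contradicts $\dim B\geq2\iota-1$, and proves the claim.

We deduce that the vectors $\gamma w_1\wedge\gamma w_2$, taken over $B$, span a space of dimension at least $3\iota$. Indeed, by Borel's fixed point theorem, the image of $B$ in $\G(2,V')$ degenerates to a scheme containing a Schubert variety of dimension $2\iota-1$, and the dimension of the span cannot increase in the limit. The cells of this Schubert variety are indexed by the partitions inside $(2\iota-1-j,j)$, for some $1\leq j\leq\iota-1$. Its span has dimension equal to their number, which is $(j+1)(2\iota-3j/2)$. This concave function of $j$ takes the values $4\iota-3$ and $\iota(\iota+3)/2$ at the endpoints, and both are at least $3\iota$.

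We finish by imposing the quadrics one at a time, as in Pukhlikov's estimates for regular sequences \cite{Pu}. Fix $p$ and the restrictions of the $\omega_i$ to $W\otimes V$, and let the $\theta_i$ vary. If $B$ exists, choose $\Lambda=Y_0\supset Y_1\supset\cdots\supset Y_r\supset B$, where $Y_i$ is a component of $Y_{i-1}\cap\{q_i=0\}$. Since $\dim B>3\iota-r$, some $q_i$ vanishes identically on $Y_{i-1}$.

Given $\theta_1,\ldots,\theta_{i-1}$, there are finitely many candidates for $Y_{i-1}$. We need only consider those on which the vectors $\gamma w_1\wedge\gamma w_2$ span at least $3\iota$ dimensions. For each of them, the vanishing of $q_i$ confines $\theta_i$ to an affine subspace of codimension at least $3\iota$. The pairs $(\omega,p)$ which admit such a family $B$ therefore have codimension at least $3\iota>\dim X$ among the pairs with $p\in X_\omega$. No such pair lies over a general $\omega$.
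\end{proof}

\end{document}
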